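\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bkk}{\overline{\kk}}
\newcommand{\ulx}{\underline{x}}
\newcommand{\ax}{\kk\langle\ulx\rangle}
\newcommand{\bx}{\bkk\langle\ulx\rangle}
\newcommand{\lx}{L\langle\ulx\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\title{Free Bertini's theorem via Gauss's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vol\v{c}i\v{c}'s free Bertini theorem says that a noncommutative polynomial $f$ is composite as soon as infinitely many of its shifts $f-\lambda$ are reducible. This note gives a short elementary proof over an arbitrary field. The key step is that if $f-\tau=pq$ for a transcendental scalar $\tau$, then $pq=qp$. This follows in a few lines from Gauss's lemma. Bergman's centralizer theorem, which the original proof takes as an input, is derived from the same step.
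\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Bertini, a polynomial in commuting variables has only finitely many reducible fibers, unless it arises by substituting another polynomial into a univariate one of degree at least two. Vol\v{c}i\v{c} \cite{Vol} established the same dichotomy in a free algebra, and used it to study eigenvalues and convexity of matrix evaluations. The purpose of this note is to prove his theorem from first principles.

Fix a field $\kk$ with algebraic closure $\bkk$, and write $\ax$ for the free $\kk$-algebra on $\ulx=(x_1,\dots,x_d)$. A nonconstant $f\in\ax$ {\bf factors} over a field $L\supseteq\kk$ if it is a product of two nonconstant elements of $\lx$, and is {\bf irreducible} over $L$ if it is not. It is {\bf composite} if $f=\phi(h)$ for some $h\in\ax$ and some $\phi\in\kk[t]$ of degree at least $2$.

\begin{thmA}[Free Bertini's theorem \cite{Vol}]\label{t:a}
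Let $f\in\ax\setminus\kk$. If $f-\lambda$ factors over $\bkk$ for infinitely many $\lambda\in\bkk$, then $f$ is composite.
\end{thmA}

The full version, with the four equivalent conditions of \cite[Theorem 3.2]{Vol}, is Theorem \ref{t:bertini} below. The proof in \cite{Vol} relies on Cohn's theory of stable association and continuants, on Bergman's finiteness theorem for stably associated polynomials, on the description of centralizers in the free skew field, and on determinants of evaluations at generic matrices. All of these are replaced here by one statement, proved in Proposition \ref{p:comm}.

\begin{thmA}\label{t:b}
Let $f\in\ax\setminus\kk$, and let $\tau$ be a transcendental element of a field extension $L/\kk$. If $f-\tau=pq$ in $\lx$, then $pq=qp$.
\end{thmA}

The reason is the one behind Liouville's theorem: as functions of $\tau$, the coefficients of $qp-pq$ have no poles and vanish at infinity. A proper factor of $f-\tau$ thus commutes with $f$ and has smaller degree, so Theorem \ref{t:a} reduces to the one remaining input of \cite{Vol}.

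\begin{thmA}[Bergman's centralizer theorem {\cite[Theorem 5.3]{Ber}}]\label{t:c}
The centralizer in $\ax$ of a nonconstant element has the form $\kk[h]$.
\end{thmA}

A reader who grants Theorem \ref{t:c}, as is done in \cite{Vol}, can stop after Section \ref{s3}. However, Theorem \ref{t:b} also yields a short proof of Theorem \ref{t:c} (see Theorem \ref{t:berg}). It needs neither of the two main steps of \cite{Ber}, which show that the centralizer is integrally closed and that it embeds into a polynomial ring. Other approaches to Bergman's theorem appear in \cite{BRZ,Sel}. Beyond basic algebra, the only fact used in this note without proof is that a nonarchimedean absolute value on a field extends to every algebraic extension \cite[Chapter XII]{Lan}.

The earlier work closest in method is that of Miasnikov and Myasnikov \cite{MM} on free group algebras. They start from a centralizer already known to be the coordinate ring of a nonsingular curve, take an element with a pole of least order, and show by Gauss's lemma that its generic shift is irreducible over the function field of that curve. Cohn's criterion for principal right ideals then shows that the curve is rational. Section \ref{s4} has a similar outline. The new ingredient here is the commutator estimate \eqref{e:est}, which holds over every extension field and presupposes nothing about the centralizer. We also mention that the abstract of \cite{Vol2} states a Bertini theorem for eigenlevel sets of noncommutative rational functions on complex matrices; we have not seen its proof.

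\section{Preliminaries}\label{s2}

This section collects standard facts about extension of scalars and absolute values. Throughout, $L$ is a field containing $\kk$.

Words in $\ulx$ are ordered first by length and then lexicographically. The empty word $1$ is the least one, and $u<v$ implies $uw<vw$ and $wu<wv$. The {\bf leading word} of a nonzero polynomial is the largest word appearing in it. Leading words multiply, so $\lx$ is a domain and $\deg ab=\deg a+\deg b$.

Let $C_L(f)$ denote the centralizer of $f$ in $\lx$. Choose a $\kk$-basis $(\beta_i)_i$ of $L$ containing $1$. Each $a\in\lx$ is uniquely a finite sum $\sum_i\beta_ia_i$ with {\bf components} $a_i\in\ax$. We have $\deg a=\max_i\deg a_i$, and $a$ commutes with $f\in\ax$ exactly when all the $a_i$ do. Hence, for $f\in\ax$,
\begin{equation}\label{e:deg}
\text{the same degrees occur in } C_L(f) \text{ and in } C_\kk(f).
\end{equation}

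By an {\bf absolute value} on $L$ we always mean a nonarchimedean one that equals $1$ on $\kk\setminus\{0\}$. Absolute values detect transcendence as follows.
\begin{enumerate}[(a)]
\item If $\gamma\in L$ is transcendental over $\kk$, then $|\gamma|>1$ for some absolute value. Indeed, include $\gamma$ in a transcendence basis $B$ of $L/\kk$, and extend the absolute value $2^{\deg_\gamma}$ from $\kk(B)$ to $L$.
\item If $\gamma\in L\setminus\{0\}$ is algebraic over $\kk$, then $|\gamma|=1$ for every absolute value. Otherwise the nonzero terms of an equation for $\gamma$ over $\kk$ would have distinct absolute values, and could not add up to $0$.
\end{enumerate}

Given an absolute value and $a=\sum_u a_uu\in\lx$, put $|a|=\max_u|a_u|$. If $a\neq0$, let $w(a)$ be the largest word $u$ with $|a_u|=|a|$.

\begin{lem}[Gauss]\label{l:gauss}
If $a,b\in\lx$ are nonzero, then $|ab|=|a||b|$ and $w(ab)=w(a)w(b)$.
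\end{lem}

\begin{proof}
A word $z$ has the coefficient $\sum_{uv=z}a_ub_v$ in $ab$. Each term satisfies $|a_ub_v|\le|a||b|$, and equality forces $u\le w(a)$ and $v\le w(b)$. So equality holds for exactly one term if $z=w(a)w(b)$, and for no term if $z>w(a)w(b)$.
\end{proof}

\section{Free Bertini's theorem}\label{s3}

We first prove Theorem \ref{t:b}, and then deduce the main result. Like \cite{Vol}, we begin by interchanging the two factors of a shift of $f$.

\begin{prop}\label{p:comm}
Let $f\in\ax\setminus\kk$, and let $\tau\in L$ be transcendental over $\kk$. If $f-\tau=pq$ with $p,q\in\lx$, then $pq=qp$. In particular, $p\in C_L(f)$.
\end{prop}

\begin{proof}
Put $c=qp-pq$ and $p_+=p-p(0)$. Since scalars are central,
$$pc=(f-\tau)p-p(f-\tau)=fp_+-p_+f.$$
Every absolute value on $L$ has $|f|=1$, so Lemma \ref{l:gauss} gives
\begin{equation}\label{e:est}
|c|\le\frac{|p_+|}{|p|}\le1.
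\end{equation}
By (a), all coefficients of $c$ are algebraic over $\kk$.

Now use (a) to choose an absolute value with $|\tau|>1$. The constant term of $f-\tau$ is then larger than all its other coefficients, so $w(p)w(q)=w(f-\tau)=1$. Hence $w(p)=1$, which means that $|p_+|<|p|$. Thus $|c|<1$ by \eqref{e:est}, and $c=0$ by (b).
\end{proof}

It remains to pass from infinitely many values $\lambda$ to one transcendental value. This is an instance of the classical Bertini--Noether principle, and we include the short argument.

\begin{thm}\label{t:bertini}
For any field $\kk$ and $f\in\ax\setminus\kk$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item there are infinitely many $\lambda\in\bkk$ such that $f-\lambda$ factors over $\bkk$;
\item for every $\lambda\in\bkk$, the polynomial $f-\lambda$ factors over $\bkk$;
\item $C_\kk(f)\supsetneq\kk[f]$;
\item $f$ is composite.
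\end{enumerate}
\end{thm}

\begin{proof}
(iv)$\Rightarrow$(ii)$\Rightarrow$(i) Univariate polynomials split over $\bkk$, and $\bkk$ is infinite.

(i)$\Rightarrow$(iii) Let $n=\deg f$. For $\lambda$ in an infinite set $\Lambda\subseteq\bkk$ we have $f-\lambda=p_\lambda q_\lambda$ with $p_\lambda,q_\lambda\in\bx$ of degree less than $n$. Let $A$ be the commutative $\kk$-algebra of all functions $\Lambda\to\bkk$, and let $\tau\in A$ be the function $\lambda\mapsto\lambda$. Reading the coefficients of $p_\lambda$ and $q_\lambda$ as functions of $\lambda$, we obtain $p,q\in A\langle\ulx\rangle$ with
\begin{equation}\label{e:gen}
f-\tau=pq,\qquad \deg p<n,\qquad \deg q<n.
\end{equation}
As $\Lambda$ is infinite, the multiplicative set $S=\{\phi(\tau)\colon 0\ne\phi\in\kk[t]\}$ does not contain $0$. So $S^{-1}A\neq0$; let $L$ be its quotient by a maximal ideal. The image of $\tau$ in the field $L$ is transcendental over $\kk$, and \eqref{e:gen} persists in $\lx$. There degrees add, so $0<\deg p<n$. By Proposition \ref{p:comm} and \eqref{e:deg}, $C_\kk(f)$ contains an element of degree strictly between $0$ and $n$. No such element lies in $\kk[f]$.

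(iii)$\Rightarrow$(iv) By Theorem \ref{t:berg} below, $C_\kk(f)=\kk[h]$ for some $h\in\ax$. Then $f=\phi(h)$ with $\phi\in\kk[t]$, and $\deg\phi\ge2$ because $\kk[f]\neq\kk[h]$.
\end{proof}

\begin{exa}
Let $f=x_1\phi(x_2)+x_2$ with $\phi\in\kk[t]\setminus\kk$. Having degree $1$ in $x_1$, it is not composite. If $\phi=(t-\lambda)\psi$ in $\bkk[t]$, then
$$f-\lambda=\big(x_1\psi(x_2)+1\big)(x_2-\lambda),$$
and these two factors do not commute. Thus exceptional values of $\lambda$ do occur, and Proposition \ref{p:comm} fails without the transcendence of $\tau$.
\end{exa}

\section{Centralizers}\label{s4}

Here we derive Bergman's theorem from Proposition \ref{p:comm}; Theorem \ref{t:bertini} is not used. The three lemmas below are known, and are proved to keep the note self-contained. The first one is contained in \cite[Section 2]{Ber}, and its proof is Amitsur's degree count for commuting differential operators \cite{Ami}.

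\begin{lem}\label{l:ami}
If $f\in\ax\setminus\kk$, then $C=C_\kk(f)$ is commutative and finitely generated as a $\kk[f]$-module.
\end{lem}

\begin{proof}
The leading word $u$ of a nonzero element of $C$ commutes with the leading word $v$ of $f$. So $u$ is a prefix of $uv^j=v^ju$ for all $j$, and is therefore determined by its length. Consequently, if nonzero $a,b\in C$ have the same degree, then $\deg(a-\alpha b)<\deg a$ for some $\alpha\in\kk$.

Let $n=\deg f$. Modulo $n$, the degrees of the nonzero elements of $C$ are closed under addition, so they form a cyclic subgroup $G\subseteq\Z/n\Z$, say of order $r$. Choose $b_1,\dots,b_r\in C$ realizing these $r$ residues, each with the least possible degree. Every nonzero element of $C$ has the same degree as some $f^jb_i$ with $j\ge0$. Hence $C=\sum_i\kk[f]b_i$ by induction on the degree.

Take $c\in C$ whose degree generates $G$. The elements $1,c,\dots,c^{r-1}$ have distinct degrees modulo $n$, so they are linearly independent over $\kk[f]$. Any $r+1$ elements of $C$ are dependent, so each $a\in C$ satisfies $\phi(f)a\in\kk[f,c]$ for some nonzero $\phi\in\kk[t]$. Since $\kk[f,c]$ is commutative and $\kk[f]$ is central in the domain $C$, it follows that $C$ is commutative.
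\end{proof}

From now on write $R=\lx$. The next lemma is Cohn's Euclidean algorithm \cite[Chapter 2]{Coh}.

\begin{lem}\label{l:euclid}
If $a,b\in R$ and $aR\cap bR\neq0$, then the right ideal $aR+bR$ is principal.
\end{lem}

\begin{proof}
We use induction on $\deg a+\deg b$. Let $ar=bs\neq0$. By symmetry assume $\deg a\ge\deg b$, so that $\deg r\le\deg s$. The homogeneous parts of top degree satisfy $\hat a\hat r=\hat b\hat s$. Fix a word $u$ appearing in $\hat r$, keep on both sides only the words ending in $u$, and cancel $u$. After scaling, this gives $\hat a=\hat be$ for a homogeneous $e\in R$. Then $a'=a-be$ has smaller degree than $a$, and $a'R+bR=aR+bR$. If $a'=0$, we are done. Otherwise $0\neq a'r=b(s-er)$, and the induction hypothesis applies to $a'$ and $b$.
\end{proof}

The third lemma is a form of Schur's lemma; compare the results on eigenrings in \cite[Section 4.6]{Coh}.

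\begin{lem}\label{l:schur}
If $L$ is algebraically closed and $g\in R\setminus L$ is irreducible over $L$, then $C_L(g)=L[g]$.
\end{lem}

\begin{proof}
Let $a\in C_L(g)$ be nonconstant. By Lemma \ref{l:ami}, applied over $L$, the element $a$ is integral over $L[g]$. Reducing an integral equation modulo $g$, we get
$$(a-\gamma_1)\cdots(a-\gamma_m)\in gR$$
for some $\gamma_i\in L$. As $a$ commutes with $g$, each $a-\gamma_i$ acts on $R/gR\neq0$ by left multiplication. The composite of these maps is zero, so one of them is not surjective. That is, $(a-\gamma)R+gR\neq R$ for some $\gamma\in L$. This right ideal is principal by Lemma \ref{l:euclid}, because $(a-\gamma)g=g(a-\gamma)\neq0$. Its generator is a nonconstant left factor of $g$, hence a scalar multiple of $g$. Therefore $a=\gamma+gb$ for some $b\in R$ with $\deg b<\deg a$. From $g(gb-bg)=ga-ag=0$ we see that $b\in C_L(g)$, so $a\in L[g]$ by induction on the degree.
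\end{proof}

Proposition \ref{p:comm} supplies the irreducible polynomial to which this lemma can be applied.

\begin{thm}\label{t:berg}
Let $f\in\ax\setminus\kk$, and let $h\in C_\kk(f)$ have the least positive degree. Then $C_\kk(f)=\kk[h]$.
\end{thm}

\begin{proof}
The algebras $C_\kk(f)$ and $C_\kk(h)$ both contain $f$ and $h$, and are commutative by Lemma \ref{l:ami}, so they are equal. Let $L$ be the algebraic closure of the rational function field $\kk(\tau)$. By \eqref{e:deg}, no element of $C_L(h)$ has degree strictly between $0$ and $\deg h$. Thus $h-\tau$ is irreducible over $L$ by Proposition \ref{p:comm}, and Lemma \ref{l:schur} gives
$$C_L(h)=C_L(h-\tau)=L[h].$$
The components of an element of $L[h]$ lie in $\kk[h]$, so $C_\kk(h)=L[h]\cap\ax=\kk[h]$.
\end{proof}

\end{document}
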